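\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem*{prop*}{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lem*}{Lemma}
\newtheorem*{cor*}{Corollary}

\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Rho}{\mathsf{P}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\J}{\mathbb J}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Om}{\Omega}

\begin{document}
\title{Curvature characterisations of Fefferman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fefferman spaces are characterised by a parallel complex structure on
the standard tractor bundle. We prove that, in dimension at least five,
pointwise conditions on the curvature force such a structure to exist.
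An isotropic line field in the kernel of the Weyl tensor is the vertical
bundle of a Fefferman space as soon as it twists at one point and the
Weyl tensor is non--degenerate on its screen. No Killing field is
assumed, and no condition is put on the shear or the Cotton tensor. If
the Weyl tensor has one--dimensional kernel, then the holonomy algebra in
the known characterisation can be replaced by the values of the tractor
curvature and of its first derivative at each point. Examples show that
neither non--degeneracy hypothesis can be omitted.
\end{abstract}

\maketitle

\section{Introduction}\label{1}

A non--degenerate CR structure of hypersurface type determines a
conformal structure on a circle bundle, its Fefferman space
\cite{Fefferman,BDS,CG-CR}. The problem of recognising these among all
conformal manifolds has two standard solutions. Sparling's criterion,
proved in \cite{Graham}, asks for an isotropic Killing field which
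annihilates the Weyl and Cotton tensors and on which the Ricci curvature
is positive. \v Cap and Gover \cite{CG} proved that a conformal manifold
is locally a Fefferman space if and only if its standard tractor bundle
locally carries a parallel orthogonal complex structure, and they deduced
a conformally invariant form of Sparling's criterion. See \cite{Leitner}
for related work, and \cite{Hammerl} for the recent classification of
irreducible and of Lorentzian conformal holonomy algebras. Both criteria
presuppose a solution of an overdetermined system of differential
equations.

Part of this input can be traded for curvature conditions. In Lorentzian
signature and dimension greater than four, Taghavi-Chabert studied
twisting congruences of isotropic geodesics which are assumed to be
\emph{shear--free}. He related their Weyl curvature to an almost CR
structure on the leaf space \cite{TC1}. He also gave conditions on the
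Weyl tensor under which the congruence has a conformal Killing generator
and the manifold is a perturbed Fefferman space
\cite[Proposition 5.11]{TC2}. Vanishing of the shear is still an
overdetermined system, and beyond dimension four it does not follow from
algebraic speciality, even for Einstein metrics \cite{OPP}.

Here we remove that system as well, in all signatures. Theorem \ref{2.5}
starts from an isotropic line field which satisfies an algebraic
condition, weaker than lying in the kernel of the Weyl tensor. We assume
that the induced Weyl tensor on the screen bundle is non--degenerate, as
it is for generic Fefferman spaces. Then an inequality on the twist at a
single point implies that the manifold is everywhere locally a Fefferman
space. In Lorentzian signature the inequality only says that the
orthogonal distribution is not integrable. The new step is Proposition
\ref{2.2}, a theorem of Goldberg--Sachs type without field equations.
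Its method, extracting algebraic constraints from the Bianchi identity
and differentiating them along geodesics, has been used for Einstein
metrics in \cite{DR,OPPR}. The non--degeneracy condition is modelled on
the genericity conditions of \cite{GN}. The shear--free case is treated
in \ref{2.3} and \ref{2.4}. In Lorentzian signature it is close to
\cite{TC1,TC2} and we do not claim it as new, but we need a proof that
works in every signature.

Section \ref{3} returns to holonomy. Suppose that at each point the
tractor curvature and its first derivative commute with some orthogonal
complex structure, with no relation required between different points. If
the Weyl tensor has one--dimensional kernel, this already forces the
local holonomy to be unitary. In Lorentzian signature much less is
needed of the kernel, and in dimension six nothing at all, to reach the
same conclusion on a dense open set. In Section \ref{4} we show that the
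unconditional versions of both theorems are false, and we state the two
Lorentzian questions that we leave open.

We use basic tractor calculus \cite{BEG} with the conventions of
\cite{CG}. All structures are smooth.

\section{A characterisation by the Weyl tensor}\label{2}

\subsection{Isotropic line fields and the Bianchi identity}\label{2.1}
Let $(M,[g])$ be a conformal manifold of dimension $n=m+2\geq 5$ and any
signature. For a metric $g$ in the class we put
$[\nabla_a,\nabla_b]v^c=R_{ab}{}^c{}_dv^d$ and
$$
R_{abcd}=C_{abcd}+2g_{c[a}\Rho_{b]d}+2g_{d[b}\Rho_{a]c},\qquad
A_{abc}=2\nabla_{[b}\Rho_{c]a}.
$$
The Weyl tensor $C$ and the Cotton tensor $A$ satisfy $A_{[abc]}=0$ and
\begin{equation}\label{bianchi}
\nabla_{[a}C_{bc]de}=g_{d[a}A_{|e|bc]}-g_{e[a}A_{|d|bc]},\qquad
\nabla^dC_{bcde}=(n-3)A_{ebc}.
\end{equation}

Let $K\subset TM$ be an isotropic line field with local generator $k$.
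Put $\theta=g(k,\cdot)$ and $B_{ab}=\nabla_{[a}k_{b]}$. The
\emph{screen bundle} $S=K^\perp/K$ has rank $m$ and inherits a metric.
Sums over $i$ refer to an orthonormal frame $e_i$ of $S$, with the signs
$g(e_i,e_i)$ understood. By $\cyc$ we denote the sum over the cyclic
permutations of $x,y,z$.

If $K$ is geodesic, then $x\mapsto\nabla_xk$ induces an endomorphism $L$
of $S$. Its skew part $F$ is the \emph{twist}, so $g(Fx,y)=B(x,y)$. We
call $K$ \emph{shear--free} if it is geodesic and $L-F$ is a multiple of
the identity. We call the twist \emph{elliptic} if $\tr F^2<0$. These
conditions depend neither on $g$ nor on $k$. In Lorentzian signature $S$
is definite, so the twist is elliptic exactly where
$\theta\wedge d\theta\neq0$.

Our algebraic condition is
\begin{equation}\tag{W}
C(k,x,\cdot,\cdot)=0\qquad\text{for all }x\in K^\perp .
\end{equation}
It holds if $K\subset\ker C:=\{\xi:\xi^aC_{abcd}=0\}$. In Lorentzian
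signature it defines the type II(abd) of \cite{OPP}. Condition (W) says
that $C_{bcad}k^d=k_a\tau_{bc}$ for a two--form $\tau$. The first
Bianchi identity and trace--freeness of $C$ then give
$$
\tau_{bc}=k_bv_c-k_cv_b\qquad\text{with }v\in K^\perp .
$$
In particular $\tau$ vanishes on $K^\perp\times K^\perp$, and
$\tau(k,\cdot)=0$.

By (W), the restriction of $C$ to $K^\perp$ descends to a trace--free
curvature tensor $w$ on $S$. It defines a map
$\mathring w:S^2S\to S^2S^*$ by $Q^{ac}\mapsto w_{abcd}Q^{ac}$. We call
$w$ \emph{non--degenerate} if the kernel of $\mathring w$ consists of the
multiples of the inverse metric.

Put $\alpha_{bc}=k^dA_{dbc}$. Contract the first identity in
\eqref{bianchi} with $k^d$ and use $k^dC_{bcde}=-k_e\tau_{bc}$. For
$x,y,z\in K^\perp$ and arbitrary $t$, the result is
\begin{equation}\label{basic}
\cyc\Big(2B(x,y)g(v,z)\theta(t)+C(y,z,\nabla_xk,t)-g(x,t)\alpha(y,z)\Big)=0.
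\end{equation}

\subsection{Vanishing of the shear}\label{2.2}

\begin{prop*}
Suppose that $K$ satisfies {\rm(W)} and that $w$ is non--degenerate.
Then $K$ is geodesic, and it is shear--free wherever its twist is
elliptic.
\end{prop*}
\begin{proof}
For $x=k$ and $t\in K^\perp$, equation \eqref{basic} reads
$$
w(y,z,\nabla_kk,t)=g(y,t)\alpha(z,k)+g(z,t)\alpha(k,y).
$$
The trace over $y$ and $t$ gives $(m-1)\alpha(z,k)=0$. Hence the class
$a\in S$ of $\nabla_kk$ inserts trivially into $w$. Then
$\mathring w(a\otimes a)=0$, so $a=0$ and $K$ is geodesic. We scale $k$
so that $\nabla_kk=0$. Now \eqref{basic} with $x=k$ and $\theta(t)=1$
shows that $\alpha$ vanishes on $K^\perp\times K^\perp$. Taking
$t\in K^\perp$ once more, we obtain on $S$
\begin{equation}\label{compat}
\cyc w(y,z,Lx,t)=0.
\end{equation}
The trace over $x$ and $t$ shows that $B^{ab}w_{abcd}=0$.

We claim that $F$ has rank at least four wherever the twist is elliptic.
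Otherwise the image of $F$ is a non--degenerate plane. For a basis
$u_1,u_2$ of it we have $B(u_1,u_2)\neq0$ and $w(u_1,u_2,\cdot,\cdot)=0$.
Put $x=u_1$ and $y=u_2$ in \eqref{compat} and symmetrise in $z,t$. This
gives $\mathring w(Q)=0$ for $Q=u_2\odot Lu_1-u_1\odot Lu_2$. The trace
of $Q$ is $2B(u_1,u_2)\neq0$. But $Q$ vanishes on the annihilator of the
plane, and the inverse metric does not. This contradicts non--degeneracy
and proves the claim.

Next define $D(t,z)=A(t,k,z)$ on $K^\perp$. Since $A_{[abc]}=0$ and
$\alpha$ vanishes on $K^\perp\times K^\perp$, this is symmetric, and so it
descends to $S$. Contract the first identity in \eqref{bianchi} with
$k^a$, and evaluate on $y,z,u,t\in K^\perp$. The derivatives of
$k^aC_{cade}=k_c\tau_{de}$ vanish on such arguments. Hence
\begin{equation}\label{transport}
(\nabla_kw)(y,z,u,t)+w(Ly,z,u,t)+w(y,Lz,u,t)=-\widehat D(y,z,u,t),
\end{equation}
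where
$$
\widehat D(y,z,u,t)=g(y,u)D(z,t)-g(z,u)D(y,t)-g(y,t)D(z,u)+g(z,t)D(y,u).
$$
The double trace of \eqref{transport} gives $\tr D=0$, and then the trace
over $y$ and $u$ gives
\begin{equation}\label{trace}
\textstyle\sum_iw(Le_i,z,e_i,t)=-(m-2)D(z,t).
\end{equation}
As $B^{ab}w_{abcd}=0$, the left hand side is $\mathring w$ applied to the
symmetric part of $L$. So it suffices to prove that $D=0$.

To this end we differentiate \eqref{compat} along an integral curve of
$k$. The Ricci identity and (W) give $\nabla_kL=-L^2-\Rho(k,k)\id$. Extend
$t$ to be parallel along the curve, and extend $x,y,z$ as solutions of
$\nabla_kx=Lx$. Then $\nabla_k(Lx)=-\Rho(k,k)x$. By \eqref{transport} and
the first Bianchi identity for $w$, the derivative of \eqref{compat} is
$\cyc\widehat D(y,z,Lx,t)=0$. Written out, this is
\begin{equation}\label{second}
\cyc\Big(2B(x,y)D(z,t)+g(z,t)\big(D(Lx,y)-D(Ly,x)\big)\Big)=0.
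\end{equation}
On the other hand, put $x=e_i$ and $t=Le_i$ in \eqref{compat} and sum over
$i$. The term $w(y,z,Le_i,Le_i)$ is zero, and by \eqref{trace} the other
two terms give $D(Ly,z)=D(Lz,y)$. Thus \eqref{second} reduces to
$B\wedge D(\cdot,t)=0$ for all $t$. A two--form of rank at least four
has non--zero wedge product with every non--zero one--form, so $D=0$.
\end{proof}

\subsection{Construction of a Killing field}\label{2.3}

\begin{prop*}
Suppose that $K$ satisfies {\rm(W)}, is shear--free, and has elliptic
twist. Then locally $g$ and $k$ can be chosen so that $k$ is a Killing
field, $F^2=-\id$, and $\Rho(k,k)=1$.
\end{prop*}
\begin{proof}
On $K^\perp\times K^\perp$ the Lie derivative $\mathcal L_kg$ is a multiple
of $g$. After a local rescaling of $g$ it vanishes there, for every
generator of $K$. Choose $k$ with $\nabla_kk=0$. Then $B(k,\cdot)=0$, so
the flow of $k$ preserves $\theta$, $B$ and $g|_{K^\perp}$, and hence $F$.
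Multiplying $k$ by a function which is constant along $K$, we arrange that
$\tr F^2=-m$.

Now $\nabla_ak_b=B_{ab}+\eta_{ab}$, where $\eta_{ab}=k_{(a}\beta_{b)}$ for a
one--form $\beta$ with $\beta(k)=0$. Put $p_a=\Rho_{ab}k^b$. Since $B$ is
closed, the Ricci identity for $k$ gives
\begin{equation}\label{dB}
\begin{aligned}
\nabla_aB_{bc}={}&-k_a\tau_{bc}-g_{ab}p_c+g_{ac}p_b
+k_b\Rho_{ac}-k_c\Rho_{ab}\\
&+\nabla_b\eta_{ca}-\nabla_c\eta_{ba}.
\end{aligned}
\end{equation}
For $x,y,z\in K^\perp$ this becomes
\begin{equation}\label{dBS}
\begin{aligned}
(\nabla_xB)(y,z)={}&-g(x,y)p(z)+g(x,z)p(y)+B(y,z)\beta(x)\\
&+\tfrac12\big(B(y,x)\beta(z)-B(z,x)\beta(y)\big).
\end{aligned}
\end{equation}
For $z=k$ the left hand side is $-B(y,\nabla_xk)=-g(Fy,Fx)$, and the right
hand side is $-p(k)g(x,y)$. By our normalisation, $p(k)=1$ and $F^2=-\id$.

The kernel of $B$ is therefore spanned by $k$ and a unique isotropic
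vector $\ell$ with $g(k,\ell)=1$. From now on we identify $S$ with the
orthocomplement of $k$ and $\ell$. Then
\begin{equation}\label{square}
B_a{}^cB_{bc}=g_{ab}-k_a\ell_b-\ell_ak_b .
\end{equation}
Differentiating, we get $(\nabla_\xi B)(y,Fy)=0$ for all $y\in S$ and all
$\xi$.

Let $x\in S$ be non--isotropic. As $m>2$, there is a non--isotropic
$y\in S$ orthogonal to $x$ and $Fx$. For $z=Fy$, equation \eqref{dBS}
reduces to $g(y,y)\beta(x)=0$. Hence $\beta$ vanishes on $K^\perp$, so
$\eta_{ab}=fk_ak_b$ for a function $f$. Finally, evaluate \eqref{dB} on
$(\ell,y,Fy)$. This gives $0=2fg(y,y)$, so $f=0$.
\end{proof}

\subsection{The remaining curvature components}\label{2.4}

\begin{prop*}
The Killing field of Proposition \ref{2.3} satisfies $k^aC_{abcd}=0$ and
$k^bA_{cba}=0$.
\end{prop*}
\begin{proof}
We keep the notation of the last proof, now with $\eta=0$, and we choose
$v\in S$. Contract \eqref{dB} with $k^c$. As $B_{bc}k^c=0$, the left hand
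side is $-B_{bc}B_a{}^c$, and comparison with \eqref{square} gives
$p_a=\ell_a$. Contracting \eqref{dB} with $\ell^c$ then gives
$$
-B_{bc}\nabla_a\ell^c=k_av_b+\ell_a\ell_b+k_b\Rho_{ac}\ell^c-\Rho_{ab}.
$$
Put $E_{ac}=\nabla_a\ell_c+B_c{}^d\Rho_{ad}$. The last equation and
\eqref{square} imply $B_b{}^cE_{ac}=-k_av_b$. Also
$E_{ac}k^c=E_{ac}\ell^c=0$. Hence $E_{ac}=-k_a(Fv)_c$. Since
$\mathcal L_k\Rho=0$, we obtain
\begin{equation}\label{cotton}
k^bA_{cba}=k^b\nabla_b\Rho_{ac}-k^b\nabla_a\Rho_{bc}=-E_{ac}=k_a(Fv)_c .
\end{equation}
So both assertions follow once we show that $v=0$.

By \eqref{cotton} and $A_{[abc]}=0$ we have
$\alpha_{bc}=-2k_{[b}(Fv)_{c]}$. The flow of $k$ preserves $v$, so
$\nabla_kv=Fv$ and $\nabla_k\tau=-\alpha$. Contracting the second identity
in \eqref{bianchi} with $k^e$ yields
$$
(m-1)\alpha_{bc}=k^d\nabla_d\tau_{bc}-C_{bcde}B^{de}.
$$
Thus $C_{bcde}B^{de}=-m\alpha_{bc}$. For $z\in S$ this gives
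$$
\textstyle\sum_iC(e_i,Fe_i,Fz,\ell)=-m\,g(v,z).
$$
Trace--freeness of $C$ gives
$\sum_iC(e_i,z,e_i,\ell)=\tau(\ell,z)=g(v,z)$. Now put $x=e_i$, $y=Fe_i$
and $t=\ell$ in \eqref{basic}, and sum over $i$. The result is
\begin{align*}
0&=2(m-2)g(v,z)+2\textstyle\sum_iC(e_i,z,e_i,\ell)
+\sum_iC(e_i,Fe_i,Fz,\ell)\\
&=(m-2)g(v,z).
\end{align*}
As $m>2$, we conclude that $v=0$.
\end{proof}

\subsection{The characterisation theorem}\label{2.5}
Let $\cT$ be the standard tractor bundle, and let $\Pi$ be the projection
from adjoint tractors to vector fields. We use the following result of
\cite[Theorem 2.6 and Section 3]{CG}. Let $k$ be an isotropic Killing
field with $k^aC_{abcd}=0$, $k^bA_{cba}=0$ and $\Rho(k,k)=1$. Then
$k=\Pi(\J)$ for a unique parallel adjoint tractor $\J$, and $\J^2=-\id$.
Moreover, $M$ is locally conformally isometric to a Fefferman space, with
$k$ spanning the vertical bundle.

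\begin{thm*}
Let $(M,[g])$ be a connected conformal manifold of dimension $n\geq5$, and
let $K$ be an isotropic line field satisfying {\rm(W)}. Assume either that
$w$ is everywhere non--degenerate, or that $K$ is shear--free. If the twist
of $K$ is elliptic at one point, then $M$ has signature $(2p'+1,2q'+1)$.
Around each of its points, $M$ is conformally isometric to the Fefferman
space of a non--degenerate CR manifold of hypersurface type, and $K$
corresponds to the vertical bundle.
\end{thm*}
\begin{proof}
In both cases $K$ is geodesic, so the twist is defined on all of $M$. Let
$U$ be the non--empty open set on which it is elliptic. By Propositions
\ref{2.2}--\ref{2.4} and the result just quoted, the conclusion holds on
$U$. Locally on $U$ we obtain a parallel orthogonal complex structure $\J$
such that $\Pi(\J)$ spans $K$ and has $\tr F^2=-m$. These properties
determine $\J$ up to sign.

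If $U\neq M$, there is a smooth curve $\gamma:[0,1]\to M$ with
$\gamma([0,1))\subset U$ and $\gamma(1)\notin U$. We can continue $\J$
along $\gamma|_{[0,1)}$, and being parallel it has a limit at $\gamma(1)$.
Let $k$ generate $K$ near $\gamma(1)$ and write $\Pi(\J)=uk$ along
$\gamma$. Then $u$ is bounded, and the twist of $k$ satisfies
$u^2\tr F^2=-m$. Hence $\tr F^2<0$ at $\gamma(1)$, a contradiction.
\end{proof}

\begin{cor*}
Let $M$ be a connected Lorentzian conformal manifold of dimension
$n\geq5$, and let $K$ be an isotropic line field which satisfies {\rm(W)}
and has non--degenerate $w$. Then either $K^\perp$ is integrable, or $M$
is everywhere locally a Fefferman space with vertical bundle $K$.
\end{cor*}

Conversely, the vertical bundle of any Fefferman space lies in $\ker C$,
is shear--free, and has elliptic twist, see \cite[4.4]{CG-CR}. Its tensor
$w$ is the Chern--Moser tensor, up to a non--zero factor, by
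\cite[Lemma 2.5]{CG}.

Non--degeneracy holds for an open dense set of Chern--Moser tensors in
every CR dimension $n'\geq2$ and every signature. Since it is the
non--vanishing of a polynomial, one example suffices. Take a unitary basis
with signs $\epsilon_i$, and put $a_{ij}=1-n'\delta_{ij}$. Let
$w_{i\bar\imath j\bar\jmath}=\epsilon_i\epsilon_ja_{ij}$ be the only
non--zero components, up to symmetries. This tensor is trace--free. On
tensors of type $(2,0)$ or $(0,2)$, and on off--diagonal tensors of type
$(1,1)$, the map $\mathring w$ is diagonal, and its eigenvalues are
non--zero multiples of the $a_{ij}$. On diagonal tensors of type $(1,1)$
it is given by the matrix $(a_{ij})$, whose kernel is one--dimensional.
Finally, every Chern--Moser tensor occurs at a point of a real
hypersurface \cite{CM}.

\section{A strengthening of the holonomy characterisation}\label{3}

Write $h$ for the tractor metric and $\Om$ for the tractor curvature.
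For $x\in M$, let $\mathfrak h^r_x\subset\mathfrak{so}(\cT_x)$ be spanned
by the values at $x$ of $\Om$ and of its coupled covariant derivatives of
order at most $r$. This subspace lies in the holonomy algebra of every
neighbourhood of $x$. So on a Fefferman space the following condition
holds at each point:
\begin{equation}\tag{U}
\text{some orthogonal complex structure $\J_x$ on $\cT_x$ commutes with
$\mathfrak h^1_x$.}
\end{equation}
This is an algebraic condition on a fixed finite jet of the metric. We do
not even ask $\J_x$ to depend continuously on $x$.

\begin{thm*}
Let $(M,[g])$ be a conformal manifold of dimension $n\geq5$ which
satisfies {\rm(U)} at each point.

\noindent
(1) If $\ker C$ is everywhere one--dimensional, then $M$ is locally
conformally isometric to a Fefferman space.

\noindent
(2) Suppose that $M$ is Lorentzian. Suppose also that $n=6$, or that
$\ker C$ nowhere contains a four--dimensional Lorentzian subspace. Then a
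dense open subset of $M$ is locally conformally isometric to a Fefferman
space.
\end{thm*}
\begin{proof}
Fix a metric in the class, and let $X$ be the canonical isotropic
tractor. Under $X^\perp/\R X\cong TM$, the tractor $\nabla_\xi X$
represents $\xi$ and $\Om$ induces $C$. Let $\cN_x\subset\cT_x$ be the
common kernel of the values of $\Om$ at $x$. It is $\J_x$--invariant and
contains $X$, so it contains the isotropic plane $N_x$ spanned by $X$ and
$\J_xX$. Also, $\cN_x\cap X^\perp$ projects into $\ker C$.

Let $\Lambda=a\J_x+b$ with $a,b\in\R$. Let $s,s'$ be local sections with
$\Om s=\Om s'=0$ and $s'(x)=\Lambda s(x)$. At $x$, condition (U) gives
$$
\Om\nabla_\xi s'=-(\nabla_\xi\Om)\Lambda s=-\Lambda(\nabla_\xi\Om)s
=\Om\Lambda\nabla_\xi s,
$$
and therefore
\begin{equation}\label{linear}
\nabla_\xi s'-\Lambda\nabla_\xi s\in\cN_x .
\end{equation}

Now suppose that $K$ is a smooth isotropic line field whose preimage in
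$X^\perp$ lies in $\cN$ and equals $N_x$ at the point $x$. Then
$K\subset\ker C$. Lift a generator $k$ to a section $\tilde k$ of
$X^\perp$. At $x$ we have $\tilde k=\Lambda X$ for some $\Lambda$ as above,
with $a\neq0$. For $\xi\in K_x^\perp$ put
$$
t_\xi=\nabla_\xi\tilde k-\Lambda\nabla_\xi X .
$$
Both summands are orthogonal to $N_x$, so \eqref{linear} gives
$t_\xi\in\cN_x\cap N_x^\perp$. Modulo $X$, the tractor
$\nabla_\xi\tilde k$ represents $\nabla_\xi k+c\xi$, with $c$ independent
of $\xi$. Suppose that $t_\xi\in N_x$ for all $\xi\in K_x^\perp$. Then
$\nabla_kk\in K$ at $x$, and $L=\Lambda-c$ on $S_x=N_x^\perp/N_x$. Thus $K$
is shear--free at $x$, with elliptic twist $F=a\J_x$.

(1) Here $\cN_x\cap X^\perp=N_x$ for all $x$, and this is the preimage of
$K:=\ker C$. So $K$ is smooth and isotropic, and $t_\xi\in N_x$ at every
point. The shear--free case of Theorem \ref{2.5} applies.

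(2) The interior of the zero set of $C$ is conformally flat, and hence
locally Fefferman. If $n=6$ and $\ker C$ contains a four--dimensional
Lorentzian subspace at some point, then $C=0$ there. So we may assume that
there is no such subspace. Passing to a dense open set, we may also assume
that $\cN$ and $\cN\cap\cN^\perp$ have constant rank.

Suppose first that $\cN\cap\cN^\perp\neq0$. Its fibre at $x$ is
$\J_x$--invariant and spans an isotropic subspace together with $N_x$.
Isotropic subspaces of $\cT_x$ have dimension at most two, so this fibre
equals $N_x$. Hence $K=N/\R X$ is smooth. Given a section $s$ of $\cN$,
choose a section $s'$ of $\cN$ with $s'(x)=\Lambda^*s(x)$, where
$\Lambda^*=b-a\J_x$. Both $X$ and $\tilde k$ are orthogonal to $\cN$. So
\eqref{linear} gives, at $x$,
$$
h(\nabla_\xi\tilde k,s)=-h(X,\Lambda^*\nabla_\xi s)=-h(X,\nabla_\xi s')
=h(\Lambda\nabla_\xi X,s).
$$
Thus $t_\xi\in\cN_x\cap\cN_x^\perp=N_x$, and Theorem \ref{2.5} applies.

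Otherwise $\cN$ has signature $(2,2j)$. Then $(\cN\cap X^\perp)/\R X$ is a
Lorentzian subspace of $\ker C$ of dimension $2j$, so $j=1$. This plane
contains two smooth isotropic line fields $K_\pm$. At each $x$, the plane
$N_x$ is the preimage of one of them, and $\cN_x\cap N_x^\perp=N_x$. Let
$M_\pm$ be the set of points at which $K_\pm$ is shear--free with elliptic
twist. We have shown that these two sets cover the open set under
consideration. They are locally closed, so the union of their interiors is
dense. Theorem \ref{2.5} applies on these interiors.
\end{proof}

\section{The role of the non--degeneracy hypotheses}\label{4}

One would like to drop the condition on $w$ from Theorem \ref{2.5}, or at
least to replace it by $\ker C=K$. One would also like to drop the
conditions on $\ker C$ from the theorem of Section \ref{3}. None of this is
possible in general.

In \ref{4.2} and \ref{4.3} we use the following fact \cite{CG-amb,FG}. Let
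$G$ be a Ricci--flat metric for which the Euler field $X$ satisfies
$\nabla X=\id$. Then the space of rays in the cone $G(X,X)=0$ has a
conformal structure. Its tractor connection is the Levi--Civita connection
of $G$ along the cone, and its Weyl tensor is induced by the curvature of
$G$.

\subsection{A Lorentzian example}\label{4.1}
Let $Y$ be a small open subset of the four--dimensional Riemannian
Schwarzschild space, and let $\nu:Y\to S^4\subset\R^5$ be a local
diffeomorphism. On $M=Y\times\R^{1,5}$ put
$k=\partial_t+\nu\cdot\partial_x$. This field is isotropic and geodesic,
and it lies in $\ker C$. The form $d\theta=\sum d\nu^j\wedge dx^j$ is
non--degenerate on the screen $TY\oplus\nu^\perp$, so the twist is
elliptic. As $M$ is Ricci--flat, the values of $\Om$ span
$\mathfrak{so}(TY)$. No complex structure on $\cT_x$ commutes with this
algebra. Hence no open subset of $M$ is a Fefferman space.

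\subsection{An example with one--dimensional Weyl kernel}\label{4.2}

\begin{prop*}
There is a conformal structure of signature $(5,5)$ which is nowhere
locally Fefferman, although $\ker C$ is a geodesic isotropic line field
whose twist is invertible and elliptic.
\end{prop*}
\begin{proof}
We work on $\C^6$ with coordinates $(u^a)=(z^0,z^1,z^2,w_0,w_1,w_2)$, near
the ray through the point $o=(1,0,\dots,0)$. Put $\zeta^j=z^j/z^0$ and
$$
f^1=\bar\zeta^1+\zeta^1(\bar\zeta^2)^2+\zeta^1(\bar\zeta^1)^3,\qquad
f^2=\bar\zeta^2+\zeta^2(\bar\zeta^1)^2 .
$$
Let $\Delta=\det(\partial f/\partial\bar\zeta)$ and
$(\varphi^0,\varphi^1,\varphi^2)=\bar z^0\Delta^{-1/3}(1,f^1,f^2)$. Then
$\det(\partial\varphi/\partial\bar z)=1$. The function
$\rho=2\Re(w_i\varphi^i)$ is homogeneous of bidegree $(1,1)$. Define
$$
G_\epsilon=\rho_{a\bar b}\,du^ad\bar u^b
+\epsilon\Re\big((dz^1-\zeta^1dz^0)^2\big).
$$

The metric $G_0$ is K\"ahler of signature $(6,6)$, and
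$\det(\rho_{a\bar b})$ is constant, so $G_0$ is Ricci--flat. Use
$p_j=w_i\,\partial\varphi^i/\partial\bar z^j$ as fibre coordinates. Then
$G_\epsilon$ is the sum of $2\Re(dp_j\,d\bar z^j)$ and a quadratic form in
$dz,d\bar z$ whose coefficients are affine in $p,\bar p$. So it is a Riemann
extension, and its Ricci tensor does not involve the part of these
coefficients which is independent of $p$ \cite{PW}. Hence $G_\epsilon$ is
Ricci--flat for all $\epsilon$.

The $(2,0)$--part of $G_\epsilon$ is holomorphic, has coefficients
homogeneous of degree zero, and annihilates $u^a\partial_a$. The Koszul
formula therefore gives $\nabla_{\partial_{\bar a}}\partial_b=0$ and
$u^b\nabla_{\partial_a}\partial_b=0$. Let $I$ be the standard complex
structure of $\C^6$. It follows that $\nabla X=\id$, $\nabla(IX)=I$ and
$d^\nabla I=0$, so the curvature annihilates $IX$. Moreover,
$G_\epsilon(X,X)=G_\epsilon(IX,IX)=\rho$ and $G_\epsilon(X,IX)=0$.

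On the space of rays in $\{\rho=0\}$, the field $IX$ thus defines a
geodesic isotropic line field $K\subset\ker C$. Up to a multiple of the
identity, $L$ is induced by $I$. For small $\epsilon$ the twist is
therefore invertible and elliptic near $o$. At $o$ the screen has
coordinates $z^1,z^2,w_1,w_2$, and the symmetric part of $I$ is
$\epsilon\Re(i(dz^1)^2)$. So $K$ is not shear--free near $o$ if
$\epsilon\neq0$.

The expansion of $\rho$ at $o$ has no cubic terms, and its quartic term is
$2\Re Q$ with
$$
Q=-w_0z^1(\bar z^1)^2+w_1z^1(\bar z^2)^2+w_2z^2(\bar z^1)^2 .
$$
The curvature of $G_0$ at $o$ is a non--zero multiple of the polarisation of
$Q+\bar Q$. The tangent space of the cone at $o$ contains the complex
hyperplane $w_0=0$. Suppose that a vector represents an element of
$\ker C$. Then the derivative of $Q+\bar Q$ along its $(1,0)$--part vanishes
on that hyperplane. Comparing the monomials which contain no $\bar w_i$, we
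see that this $(1,0)$--part is a multiple of $\partial/\partial z^0$. Thus
$\ker C=K$ at $o$ for $\epsilon=0$. By semicontinuity the same holds near
$o$ for small $\epsilon$.

The vertical bundle of a Fefferman space is shear--free and lies in
$\ker C$. So small $\epsilon\neq0$ gives the required structure.
\end{proof}

\subsection{No fixed order of differentiation suffices}\label{4.3}

\begin{prop*}
For each $r\geq1$ there is a conformal structure of signature
$(2r+5,2r+5)$ which is nowhere locally Fefferman, although every
$\mathfrak h^r_x$ commutes with an orthogonal complex structure.
\end{prop*}
\begin{proof}
Let $V=\C^{r+3}$, with coordinates $z_1,\dots,z_{r+3}$, be regarded as a
real vector space. Choose a polynomial curve $\Gamma:\C\to V^*\otimes\C$
such that $\Gamma^{(j)}(0)=z_j$ for $1\leq j\leq r+1$, and such that the
values of $\Gamma'$ span $V^*\otimes\C$. Put $b_0=\bar z_{r+2}$ and
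$b_1=\bar z_{r+3}$.

Consider a point of $V$ with $z_1=0$ and $z_2=z_{r+2}=1$. Near its ray,
define $\zeta(x)$ close to $0$ by $\Gamma'(\zeta)(x)=0$, and put
$\xi=b_1/b_0$. The map $x\mapsto(\zeta,\xi)\in\C^2$ is a submersion there.
The functions $\psi(x)=\Gamma(\zeta(x))(x)$ and $\chi=b_1^2/b_0$ are
homogeneous of degree one. Their Hessians are non--zero multiples of
$\Gamma'(\zeta)^2$ and $(b_1-\xi b_0)^2$, respectively. On $V\times V^*$ put
$$
G=2\,dx^idy_i+\Re(\psi\Hess\chi).
$$

The second summand has coefficients homogeneous of degree zero and
annihilates $X$, so $\nabla X=\id$. The forms $dx^i$ are parallel and
mutually orthogonal. The curvature is a non--zero constant multiple of the
real part of the Kulkarni--Nomizu product of $\Hess\psi$ and $\Hess\chi$.
Hence $G$ is Ricci--flat, and the complexified span of the values of $\Om$
is generated by $\Gamma'(\zeta)\wedge(b_1-\xi b_0)$ and its conjugate.

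It follows that $\mathfrak h^r_x$ lies in the span of the forms
$\Gamma^{(j)}(\zeta)\wedge b_i$, with $1\leq j\leq r+1$ and $i=0,1$, and of
their conjugates. Near the chosen point, these $\Gamma^{(j)}(\zeta)$
together with $\bar b_0,\bar b_1$ are a basis of the $(1,0)$--forms for a
complex structure on $V$. For this structure all the above two--forms have
type $(1,1)$. Using an isotropic complement to $V^*$, we extend it to an
orthogonal complex structure on $\cT_x$, which then commutes with
$\mathfrak h^r_x$.

On the other hand, the constant forms in $\Lambda^2V^*$ are parallel. On any
open set, $(\zeta,\xi)$ ranges over an open subset of $\C^2$. So the local
holonomy algebra contains $\lambda\wedge\Re b_0$ for every $\lambda\in V^*$.
A complex structure commuting with all these maps would preserve their
images, and hence the real line spanned by $\Re b_0$. This is impossible.
\end{proof}

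\subsection*{Remarks}
(1) The shear--free case of Theorem \ref{2.5} fails in dimension four.
Hauser's Ricci--flat metric \cite{Hauser} has a twisting shear--free line
field $K=\ker C$. If it were Fefferman on an open set, then $\cN$ would
have even rank, while $\cN\cap X^\perp$ has rank two. This forces
$\cN\subset X^\perp$. But the parallel tractor of the Ricci--flat scale
lies in $\cN$ and not in $X^\perp$. Compare \cite{Lewandowski}.

\noindent
(2) The examples of \ref{4.2} and \ref{4.3} need an indefinite screen, and
two Lorentzian questions remain open. We do not know whether, for $n\geq6$,
a geodesic isotropic line field $K=\ker C$ with invertible twist must be
shear--free when $w$ is degenerate. Nor do we know whether the condition on
$\ker C$ in part (2) of the theorem of Section \ref{3} is needed for
$n\geq8$.

\begin{thebibliography}{99}

\bibitem{BEG} T.N. Bailey, M.G. Eastwood, A.R. Gover, Thomas's structure
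bundle for conformal, projective and related structures, Rocky Mountain
J. Math. \textbf{24} (1994), 1191--1217.

\bibitem{BDS} D. Burns, K. Diederich, S. Shnider, Distinguished curves in
pseudoconvex boundaries, Duke Math. J. \textbf{44} (1977), 407--431.

\bibitem{CG-amb} A. \v Cap, A.R. Gover, Standard tractors and the conformal
ambient metric construction, Ann. Global Anal. Geom. \textbf{24} (2003),
231--259.

\bibitem{CG-CR} A. \v Cap, A.R. Gover, CR--tractors and the Fefferman space,
Indiana Univ. Math. J. \textbf{57} (2008), 2519--2570.

\bibitem{CG} A. \v Cap, A.R. Gover, A holonomy characterisation of Fefferman
spaces, Ann. Global Anal. Geom. \textbf{38} (2010), 399--412. Numbering as
in the version of November 2006, arXiv:math/0611939.

\bibitem{CM} S.S. Chern, J.K. Moser, Real hypersurfaces in complex
manifolds, Acta Math. \textbf{133} (1974), 219--271.

\bibitem{DR} M. Durkee, H.S. Reall, A higher-dimensional generalization of
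the geodesic part of the Goldberg--Sachs theorem, arXiv:0908.2771.

\bibitem{Fefferman} C. Fefferman, Monge--Amp\`ere equations, the Bergman
kernel, and geometry of pseudoconvex domains, Ann. of Math. \textbf{103}
(1976), 395--416.

\bibitem{FG} C. Fefferman, C.R. Graham, The ambient metric, Ann. of Math.
Studies \textbf{178}, Princeton University Press, 2012.

\bibitem{GN} A.R. Gover, P. Nurowski, Obstructions to conformally Einstein
metrics in $n$ dimensions, J. Geom. Phys. \textbf{56} (2006), 450--484.

\bibitem{Graham} C.R. Graham, On Sparling's characterization of Fefferman
metrics, Amer. J. Math. \textbf{109} (1987), 853--874.

\bibitem{Hammerl} M. Hammerl, A Berger criterion for conformal holonomy,
arXiv:2612.22576.

\bibitem{Hauser} I. Hauser, Type-N gravitational field with twist, Phys.
Rev. Lett. \textbf{33} (1974), 1112--1113.

\bibitem{Leitner} F. Leitner, A remark on unitary conformal holonomy, in:
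Symmetries and overdetermined systems of partial differential equations,
IMA Vol. Math. Appl. \textbf{144}, Springer, 2008, 445--460.

\bibitem{Lewandowski} J. Lewandowski, On the Fefferman class of metrics
associated with a three-dimensional CR space, Lett. Math. Phys.
\textbf{15} (1988), 129--135.

\bibitem{OPP} M. Ortaggio, V. Pravda, A. Pravdov\'a, Algebraic
classification of higher dimensional spacetimes based on null alignment,
arXiv:1211.7289.

\bibitem{OPPR} M. Ortaggio, V. Pravda, A. Pravdov\'a, H.S. Reall, On a
five-dimensional version of the Goldberg--Sachs theorem, arXiv:1205.1119.

\bibitem{PW} E.M. Patterson, A.G. Walker, Riemann extensions, Quart. J.
Math. \textbf{3} (1952), 19--28.

\bibitem{TC1} A. Taghavi-Chabert, Twisting non-shearing congruences of null
geodesics, almost CR structures, and Einstein metrics in even dimensions,
arXiv:2009.10935.

\bibitem{TC2} A. Taghavi-Chabert, Perturbations of Fefferman spaces over
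almost CR manifolds, arXiv:2309.16986.

\end{thebibliography}
\end{document}
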